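# Sharp thresholds for the linearity condition, Gaussian marginals, and Cook's coordinate test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inverse regression replaces a model for the response by two conditions on the predictors: linear conditional means and constant conditional covariances. We determine when these conditions hold approximately for a typical $k$-dimensional projection of an arbitrary isotropic log-concave vector in $\mathbb R^p$. Linearity holds for $k=o(p^{1/2})$ and constant covariance for $k=o(p/\log p)$. The projection is nearly Gaussian in relative entropy for $k=o(p^{2/3})$, which gives the optimal dimension in the central limit theorem for log-concave measures. All three thresholds are sharp. We deduce a sharp condition under which Cook's test of predictor contributions keeps its level without the linearity condition.

## 1. Introduction

Let $X\in\mathbb R^p$ be isotropic, meaning that it has mean zero and identity covariance. For a subspace $S$, write $P_S$ for the orthogonal projection and $Q_S=I-P_S$. Sufficient dimension reduction seeks $S$ with $Y\perp\!\!\!\perp X\mid P_SX$.

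Sliced inverse regression [17] and Cook's tests [7] assume no model for $Y$ given $X$. They rely instead on the first, or both, of
$$\mathbb E[X\mid P_SX]=P_SX,\qquad \operatorname{Cov}(X\mid P_SX)=Q_S .$$
These conditions involve the unknown $S$. The standard defence, given in [7, §3.1], is Hall and Li's theorem that linearity holds approximately for most $S$ when $p$ is large.

That defence leaves three questions open. How large can $k=\dim S$ be? How large is the error? Is it small enough for a test that is sensitive to biases of order $n^{-1/2}$?

### Previous results

*Conditional moments.* Hall and Li [13] proved approximate linearity for projections of fixed dimension. Leeb [16] added constant variance for $k=1$. Steinberger and Leeb [23] obtained both for $k=o(\log p)$, under moment and density conditions.

*Gaussian marginals.* For log-concave $X$, Klartag [14] proved that typical marginals are nearly Gaussian in total variation when $k\le cp^\delta$, for a small universal $\delta>0$. Eldan and Klartag [11] gave a pointwise version; see [1] for a recent account. For $k=1$, the rate $1/p$ is known in Kolmogorov and Wasserstein distance [3, 15, 25]. Reeves [21] gave entropy bounds for projections with added Gaussian noise. Under a thin-shell assumption alone, Gaussian approximation can fail beyond $k\approx2\log p/\log\log p$ [19].

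To my knowledge, none of the three optimal ranges of $k$ was known.

### New results

Let $S$ be a uniformly random $k$-dimensional subspace, independent of the predictors. Put
$$m_S=\mathbb E[X\mid S,P_SX],\qquad \Sigma_S=\operatorname{Cov}(X\mid S,P_SX).$$
Let $\mu_S$ be the law of $P_SX$ given $S$, let $\gamma_S$ be the standard Gaussian law on $S$, and let $D$ denote relative entropy.

**Theorem 1.** There are universal constants $c_0,C>0$ with the following property. If $X$ is isotropic and log-concave in $\mathbb R^p$, $p\ge2$, and $1\le k\le c_0p/\log p$, then:

(a) $\mathbb E|m_S-P_SX|^2\le Ck^2/p$.

(b) $\mathbb E\,D(\mu_S\|\gamma_S)\le Ck^3/p^2$. Hence $\mathbb E\,d_{TV}(\mu_S,\gamma_S)\le Ck^{3/2}/p$.

(c) With probability at least $1-Cp^{-10}$,
$$\|\Sigma_S-Q_S\|_{op}\le C\big(\sqrt{k\log p/p}+p^{-1/3}\big).$$

One example shows that all three thresholds are sharp.

**Theorem 2.** Let $X$ have independent centred standard exponential coordinates.

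(a) For $2\le k\le p/2$, we have $\mathbb E|m_S-P_SX|^2\ge ck^2/p$ and $\mathbb E\,D(\mu_S\|\gamma_S)\ge ck^3/p^2$.

(b) If $k/p^{2/3}\to\infty$, then $d_{TV}(\mu_S,\gamma_S)\to1$ in probability.

(c) If $k=\lfloor\epsilon p/\log p\rfloor$ for a fixed $\epsilon>0$, then $\|\Sigma_S-Q_S\|_{op}$ does not tend to zero in probability.

Parts (a) and (b) of Theorem 1 rest on a general inequality.

**Theorem 3.** In the setting of Theorem 1, let $W$ be any real random variable, with $(X,W)$ independent of $S$. Then
$$\operatorname{Var}\big(\mathbb E[W\mid S,P_SX]\big)\le C\Big[\frac kp|\operatorname{Cov}(W,X)|^2+\frac k{p^2}\operatorname{Cov}(W,|X|^2)^2+\frac{k^2}{p^2}\|W\|_8^2\Big].$$

Now consider Cook's hypothesis that predictors $W\in\mathbb R^r$ contribute nothing given $X\in\mathbb R^p$. His test is unchanged if we standardize $X$ and replace $W$ by its standardized linear residual on $X$. We may therefore take $(X,W)$ isotropic.

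The distributions may vary with the sample size $n$. Assume that:

- $X$ is log-concave and $\|W\|_8$ is bounded ($W$ may be discrete);
- $r$ and the number of response slices $h\ge2$ are fixed;
- all slice probabilities are at least a fixed $f_0>0$.

Put $\varkappa=|\mathbb E[W|X|^2]|$. This vanishes for centrally symmetric predictors.

**Theorem 4.** Suppose that $p=o(n)$, $d\ge1$, and
$$n(d^2+d\varkappa^2)/p^2\to0. \tag{1}$$
There are sets $\mathcal S_n$ of $d$-dimensional subspaces of $\mathbb R^p$, depending only on the predictor law and of uniform measure tending to one, with the following property. The rejection probability of Cook's general marginal coordinate test converges to its nominal level, uniformly over all responses satisfying $Y\perp\!\!\!\perp(X,W)\mid P_SX$ for some $S\in\mathcal S_n$.

Both terms in (1) are needed. Suppose $p=o(n)$ and either $nd^2/p^2\to\infty$ with $\varkappa=\sqrt2$, or $nd\varkappa^2/p^2\to\infty$ with a prescribed $\varkappa\le\sqrt p$. Then there are predictors as above such that, for a set of $S$ of measure tending to one, some such null response is rejected with probability tending to one.

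Thus, for fixed $d$ and bounded $\varkappa$, the test needs no linearity condition at typical subspaces when $p\ll n\ll p^2$, and it can fail completely when $n\gg p^2$.

Some restriction on the null is unavoidable [22]. Here it is that $S$ be typical; the conditional law of $Y$ given $P_SX$ is arbitrary. We do not address Cook's coverage condition, which concerns power.

**Method.** We reveal $X$ along one random direction at a time. This is a discrete relative of Eldan's stochastic localization [10]; compare [6]. Each step is analysed using two independent copies of $X$, a device from [9, 13, 3]. The main outside input is the recent proof of the Kannan–Lovász–Simonovits conjecture by Bizeul, Klartag and Lehec [2], which builds on work of Song and Zhang (see also [8]).

## 2. Tools

The symbol $|\cdot|$ is the Euclidean norm of vectors, matrices and tensors, and $\|F\|_s=(\mathbb E|F|^s)^{1/s}$. Marginals of log-concave densities, and their restrictions to affine subspaces, are log-concave. We use the following results.

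**(F1)** If $X$ is log-concave with covariance $\preceq2I$, then $\operatorname{Var}g(X)\le C\,\mathbb E|\nabla g(X)|^2$ [2, Theorem 1.1].

**(F2)** For such $X\in\mathbb R^q$, put $\Lambda(z)=\log\mathbb Ee^{z\cdot X}$ and $\kappa_m=\nabla^m\Lambda(0)$. Then $|\kappa_m(u,\cdot,\dots,\cdot)|\le C_m|u|$ for $m\ge2$ [2, §1]. In particular, $|\kappa_m|^2\le C_mq$.

**(F3)** A polynomial $F$ of degree $m$ in a log-concave vector satisfies $\|F\|_s\le C_{m,s}\|F\|_2$ [4, 5]. By Minkowski's inequality, this includes vector-valued polynomials.

**(F4)** An isotropic log-concave density on $\mathbb R^m$ is at most $2^{8m}m^{m/2}$ [18, Theorem 5.14].

**(F5)** Let $M_l$ be a martingale of symmetric $p\times p$ matrices starting at zero. If its increments have operator norm at most $R$ and its predictable quadratic variation is $\preceq vI$, then
$$\mathbb P\big(\max_l\|M_l\|_{op}\ge t\big)\le2p\exp\big(-t^2/(2v+2Rt/3)\big).$$
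A Gaussian series $\sum g_iU_i$ with symmetric $U_i$ and $\sum U_i^2\preceq vI$ obeys the same bound with $R=0$ [24].

**(F6)** Suppose $V\in\mathbb R^N$ has $\mathbb EVV^T=I$ and $\|u\cdot V\|_4\le C|u|$ for all $u$. If $N=o(n)$, the second-moment matrix of $n$ independent copies is $\succeq\frac34I$ with probability $1-O(e^{-cn})$ [20, Theorem 1.1].

## 3. Conditioning on one random direction

In this section $q$ is large, and $X\in\mathbb R^q$ is centred and log-concave with covariance $A$, where $\frac12I\preceq A\preceq2I$. Put $\tau=\operatorname{tr}A$. Let $w\sim N(0,I/\tau)$ be independent of $X$, and set
$$\xi=w\cdot X,\qquad\sigma^2=w^TAw,\qquad\mathbb E'=\mathbb E[\,\cdot\mid w,\xi].$$
Write $\operatorname{Cov}'$ for the corresponding conditional covariance.

We write $U\prec v$ if $\mathbb P(|U|>q^\epsilon v)\le C_{\epsilon,B}q^{-B}$ for all $\epsilon,B>0$. By (F3), a polynomial $F$ of bounded degree in $(X,w)$ satisfies $F\prec\|F\|_2$.

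Let $\tilde X$ be an independent copy of $X$. A tilde means evaluation at $\tilde X$ with the same $w$. Put
$$a=|X|^2/\tau-1,\qquad b=X\cdot\tilde X/\tau,\qquad\eta=|a|+|\tilde a|+|b|.$$
By (F1) and (F3),
$$\|\eta\|_s+\|\sigma^2-1\|_s\le C_sq^{-1/2},\qquad\|\xi\|_s\le C_s. \tag{2}$$

For centred $f=f(X)$,
$$|\mathbb EfX|+|\mathbb EfX^{\otimes2}|+q^{-1/2}|\mathbb EfX^{\otimes3}|\le C\|f\|_2. \tag{3}$$
This follows by duality. For symmetric tensors $U$, (F1) gives $\operatorname{Var}U(X,X)\le C|U|^2$, and then $\operatorname{Var}U(X,X,X)\le C\,\mathbb E|U(X,X,\cdot)|^2\le Cq|U|^2$.

### Hermite expansion

Define $H_j$ by $e^{zt-z^2/2}=\sum_jz^jH_j(t)/j!$, and put
$$c_j(f)=\mathbb E[fH_j(\xi)\mid w],\qquad\mathcal H_Jf(t)=\sum_{j\le J}c_j(f)H_j(t)/j!.$$
Each $c_j(f)$ is a polynomial in $w$. Averaging over $w$ alone gives
$$\mathbb E_w\,e^{z\xi-z^2/2}e^{\tilde z\tilde\xi-\tilde z^2/2}=\exp(az^2/2+\tilde a\tilde z^2/2+bz\tilde z). \tag{4}$$
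For scalar $f$, it follows that $\mathbb Ec_j(f)^2$ is a fixed linear combination of the terms $\mathbb E[f\tilde f(a\tilde a)^lb^{j-2l}]$. Hence
$$\|c_j(f)\|_2\le C_jq^{-1}\|f\|_4\qquad(j\ge3). \tag{5}$$
For $j\ge4$, this follows from Cauchy–Schwarz and (2). For $j=3$, the two terms are $\tau^{-3}|\mathbb EfX^{\otimes3}|^2$ and $\tau^{-1}|\mathbb EfaX|^2$. The first is bounded using (3), with (F2) for the constant part of $f$. The second is at most $C\|fa\|_2^2/q$.

Let $\phi$ be the standard normal density. Let $\rho_w^f$ be the density of the measure $\mathbb E[f;\xi\in dt\mid w]$, and put $\rho_w=\rho_w^1$. Then $\mathbb E'f=\rho_w^f(\xi)/\rho_w(\xi)$.

**Lemma 5.** Let $B\ge1$ be an integer and $J=14B$. Let $t$ be either $\xi$ or $\sigma\zeta$, where $\zeta$ is an independent standard normal variable. For every vector-valued $f\in L^2$, with probability at least $1-C_Bq^{-B}$,
$$|\rho_w^f(t)/\phi(t)-\mathcal H_Jf(t)|\le q^{-B}\|f\|_2.$$

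*Proof.* We first show that
$$\mathbb E\int_{\mathbb R}|\rho_w^f-\phi\,\mathcal H_Jf|^2\le C_Jq^{-J/2}\|f\|_2^2. \tag{6}$$
It suffices to treat scalar $f$. The Fourier transform of the difference at $x$ is $\mathbb E[fr_x(\xi)\mid w]$, where
$$r_x(t)=e^{ixt}-e^{-x^2/2}\sum_{j\le J}(ix)^jH_j(t)/j!.$$
Put $\mathcal K_x=\mathbb E_w[r_x(\xi)\overline{r_x(\tilde\xi)}]$ and $\mathcal I=\int|\mathcal K_x|\,dx$. By Plancherel and Cauchy–Schwarz, the left side of (6) is at most $\|f\|_2^2\|\mathcal I\|_2$.

The quantity $e^{x^2}\mathcal K_x$ is the part of the power series (4) of degree greater than $J$ in both variables, evaluated at $(ix,-ix)$. Therefore
$$|\mathcal K_x|\le e^{-x^2}\sum_{m>J}(\eta x^2)^m/m!\le(\eta x^2)^{J+1}e^{-(1-\eta)x^2}.$$
So $\mathcal I\le C_J\eta^{J+1}$ when $\eta\le\frac12$.

For every value of $\eta$, multiplying out the definition of $\mathcal K_x$ gives
$$\mathcal I\le C\sqrt\tau/|X-\tilde X|+C_J(1+\eta)^J.$$
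The first five coordinates of $X-\tilde X$ have a bounded joint density by (F4), so $\mathbb E|X-\tilde X|^{-4}\le C$. By (2), $\mathbb P(\eta>\frac12)$ decays faster than any power of $q$. Thus $\|\mathcal I\|_2\le C_Jq^{-J/2}$, which proves (6).

The variable $t$ is conditionally centred Gaussian, with variance $1+a$ given $X$ or variance $\sigma^2$ given $w$. Hence $|t|\le2\sqrt{B\log q}$, and so $\phi(t)\ge cq^{-2B}$, outside probability $C_Bq^{-B}$. Given $w$ with $\sigma\ge\frac12$, the density of $t$ is bounded by (F4). By (6) and Markov's inequality,
$$\mathbb P\big(|\rho_w^f-\phi\,\mathcal H_Jf|(t)>cq^{-3B}\|f\|_2\big)\le C_B(q^{6B-J/2}+q^{-B}).$$
Since $J=14B$, the lemma follows. ∎

We have $c_0(1)=1$, $c_1(1)=0$ and $c_2(1)=\sigma^2-1$. With (5), this gives $\mathcal H_J1(\xi)-1\prec q^{-1/2}$. Applying Lemma 5 to $1$ and to $f$, we obtain, outside probability $C_Bq^{-B}$,
$$\mathbb E'f=\lambda\,(\mathcal H_Jf(\xi)+e),\qquad0<\lambda\le2,\quad|e|\le q^{-B}\|f\|_2. \tag{7}$$

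### One-step estimates

Put $\Psi=(X,(|X|^2-\tau)/\sqrt q)\in\mathbb R^{q+1}$. This vector is centred, and $\|u\cdot\Psi\|_s\le C_s|u|$. In particular, $|\mathbb Eg\Psi|\le C\|g\|_2$ for every scalar $g$.

**Lemma 6.** For centred scalar $f$ and $s\in\{2,4\}$,
$$\|\mathbb E'f\|_s\le Cq^{-1/2}|\mathbb Ef\Psi|+Cq^{-1}\|f\|_{2s}\le Cq^{-1/2}\|f\|_{2s}. \tag{8}$$
Moreover, $\delta=\operatorname{Cov}'(f,\Psi)-\mathbb Ef\Psi$ satisfies
$$\|\delta\|_2\le Cq^{-1/2}\|f\|_8,\qquad|\mathbb E\delta|\le Cq^{-1}\|f\|_8. \tag{9}$$

*Proof.* Use (7) with $B=8$. By Hölder's inequality, the exceptional event contributes at most $Cq^{-1}\|f\|_{2s}$. By Hölder and (F3), $\|\mathcal H_Jf(\xi)\|_s\le C\sum_{j\le J}\|c_j(f)\|_2$. Now $c_0(f)=0$, and
$$\mathbb Ec_1(f)^2=\frac{|\mathbb EfX|^2}\tau,\qquad\mathbb Ec_2(f)^2=\frac{2|\mathbb EfX^{\otimes2}|^2+(\mathbb Ef|X|^2)^2}{\tau^2}.$$
Together with (3) and (5), these prove (8).

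Next write $\delta=\mathbb E'F-(\mathbb E'f)(\mathbb E'\Psi)$, where $F=f\Psi-\mathbb Ef\Psi$. We have $|\mathbb Ef\Psi\Psi^T|\le C\|f\|_4$: the $XX^T$ block is covered by (3), and the last row has norm at most $C\|f\Psi_{q+1}\|_2$. Summing the square of (8) over the coordinates of $F$ gives
$$\|\mathbb E'F\|_2^2\le Cq^{-1}|\mathbb Ef\Psi\Psi^T|^2+Cq^{-2}\sum_i\|F_i\|_4^2\le C\|f\|_8^2/q.$$
Also by (8), $\|\mathbb E'\Psi\|_4^2\le\sum_i\|\mathbb E'\Psi_i\|_4^2\le C$ and $\|\mathbb E'f\|_4\le Cq^{-1/2}\|f\|_8$. This proves the first bound in (9). For a unit vector $u$,
$$|u\cdot\mathbb E\delta|\le\|\mathbb E'f\|_2\,\|\mathbb E'(u\cdot\Psi)\|_2\le C\|f\|_8/q,$$
which proves the second. ∎

Let $\bar A=A-Aww^TA/\sigma^2$, which would be the conditional covariance if $X$ were Gaussian. Put $\Delta=\operatorname{Cov}'(X)-\bar A$.

**Lemma 7.** We have $\|\mathbb E\Delta\|_{op}+\|\mathbb E\Delta^2\|_{op}\le C/q$ and $\|\Delta\|_{op}\prec q^{-1/2}$.

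*Proof.* Applying (9) to $f=u\cdot X$ gives the first assertion for $\operatorname{Cov}'(X)-A$. It also holds for $A-\bar A$, because $0\preceq A-\bar A\preceq2A\hat w\hat w^TA$, where $\hat w=w/|w|$ is uniform on the sphere. Hence it holds for their sum $\Delta$.

For the second assertion, put $K_j=\kappa_{j+2}(w,\dots,w,\cdot,\cdot)$. We claim that
$$\|K_j\|_{op}\prec q^{-1/2}\qquad\text{for each fixed }j\ge1. \tag{10}$$
For $j=1$, this follows from (F5), because $\sum_i|\kappa_3(e_i,u,\cdot)|^2\le C|u|^2$ by (F2).

For $j\ge2$, Wick's formula gives
$$\mathbb E|K_j|^2\le C_jq^{-j}\sum_{l\le j/2}|\operatorname{tr}^l\kappa_{j+2}|^2,$$
where $\operatorname{tr}$ contracts one pair of indices. By Cauchy–Schwarz and (F2), $|\operatorname{tr}^l\kappa_{j+2}|^2\le C_jq^{l+1}$. Every term with $j-l\ge2$ therefore contributes $O(1/q)$. The only remaining case is $j=2$, $l=1$. There
$$\operatorname{tr}\kappa_4=\mathbb E[(|X|^2-\tau)XX^T]-2A^2,$$
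which has squared norm $O(q)$ by (3). Now (F3) proves (10).

Let $\Pi=I-Aww^T/\sigma^2$. Then $\|\Pi\|_{op}\le5$, $\Pi Aw=0$ and $\Pi A\Pi^T=\bar A$. Since $X-\Pi X$ is a function of $(w,\xi)$,
$$\Delta=\Pi\,\mathbb E'[XX^T-A]\,\Pi^T-(\Pi\mathbb E'X)(\Pi\mathbb E'X)^T.$$
By (7) with $B$ arbitrarily large, it suffices to show for each fixed $j$ that
$$|\Pi c_j(X)|+\|\Pi c_j(XX^T-A)\Pi^T\|_{op}\prec q^{-1/2}. \tag{11}$$

Put $G(z)=\sum_jz^jc_j(1)/j!$ and
$$g(z)=\Pi\nabla\Lambda(zw)=\sum_{j\ge1}\frac{z^{j+1}}{(j+1)!}\Pi K_jw.$$
The exponential generating functions of the two sequences in (11) are
$$G(z)g(z)\qquad\text{and}\qquad G(z)\Big(\sum_{j\ge1}\frac{z^j}{j!}\Pi K_j\Pi^T+g(z)g(z)^T\Big).$$
Each coefficient of $G$ is $\prec1$, and $|w|\prec1$. So (10) implies (11). ∎

**Lemma 8.** $\mathbb E\,D(\rho_w\|N(0,\sigma^2))\le Cq^{-2}$.

*Proof.* Let $\phi_\sigma$ be the $N(0,\sigma^2)$ density, and put $r=\rho_w/\phi_\sigma$ and $\beta=\sigma^2-1$. Take $B=4$ in Lemma 5, and set
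$$R(w,t)=q^{-4}+\beta^2(1+t^4)+\sum_{j=3}^J|c_j(1)H_j(t)|.$$
For both $t=\xi$ and $t=\sigma\zeta$, we have $\|R\|_s\le C_s/q$ by (2), (5) and (F3).

For a small constant $c$, let $\mathcal G$ be the set of $(w,t)$ where the conclusion of Lemma 5 holds for $f=1$, where $|\beta|(1+t^2)\le c$, and where $R\le c$. Its complement has probability $O(q^{-4})$ under both laws of $t$. On $\mathcal G$,
$$\phi_\sigma/\phi=1+\beta H_2/2+O(\beta^2(1+t^4)).$$
The first two terms agree with those of $\mathcal H_J1$, so $|r-1|\le CR\le\frac12$. Consequently $\log r\le1-1/r+CR^2$ on $\mathcal G$. Also,
$$\mathbb E[(1-1/r(\xi))\mathbf 1_{\mathcal G}]=\mathbb P((w,\xi)\in\mathcal G)-\mathbb P((w,\sigma\zeta)\in\mathcal G)\le Cq^{-4}.$$
Thus $\mathcal G$ contributes at most $Cq^{-2}$ to $\mathbb E\log r(\xi)$.

By (F4), $\log r(\xi)\le C+\xi^2/2\sigma^2$ everywhere, and the right side has bounded $L^2$ norm. So the complement also contributes at most $Cq^{-2}$. ∎

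## 4. Proofs of Theorems 1 and 3

Return to isotropic log-concave $X\in\mathbb R^p$. Taking $c_0$ small ensures that $p$ is large and $k\le p/2$.

Let $\theta_1,\dots,\theta_p$ be an independent, uniformly random orthonormal basis. Put $S_j=\operatorname{span}(\theta_1,\dots,\theta_j)$ and $Q_j=Q_{S_j}$. Let $\mathbb E_j$ and $\operatorname{Cov}_j$ denote conditioning on
$$\mathcal F_j=\sigma(\theta_i,\ \theta_i\cdot X:i\le j).$$
Set $m_j=\mathbb E_jX$ and $A_j=\operatorname{Cov}_jX$. Let $T$ be the first $j$ at which one of
$$\tfrac12Q_j\preceq A_j\preceq2Q_j,\qquad|m_j|\le2\sqrt p \tag{12}$$
fails.

Given $\mathcal F_j$, the vector $X-m_j$ is centred and log-concave in $S_j^\perp$. The direction $\theta_{j+1}$ is uniform in $S_j^\perp$ and conditionally independent of $X$. The quantities in Lemmas 6–8 depend on $w$ only through its direction. On $\{j<T\}$, these lemmas therefore apply to the step from $j$ to $j+1$, with $q=p-j$.

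### Proof of Theorem 1(c)

We track the inverse covariance, on which Gaussian conditioning acts by compression. Let $N_j$ be the inverse of $A_j$ on $S_j^\perp$, extended by zero.

For $j<T$, write $A_{j+1}=\bar A_j+\Delta_j$ as in Lemma 7. Both summands are supported on $S_{j+1}^\perp$. By block inversion, the inverse of $\bar A_j$ on that subspace is $Q_{j+1}N_jQ_{j+1}$. The resolvent identity gives
$$N_{j+1}=Q_{j+1}(N_j+\Gamma_j)Q_{j+1},\qquad\Gamma_j=N_j(-\Delta_j+\Delta_jN_{j+1}\Delta_j)N_j.$$
Therefore
$$N_l-Q_l=Q_l\Big(\sum_{j<l}\Gamma_j\Big)Q_l\qquad(l\le T\wedge k). \tag{13}$$

Let $\hat\Gamma_j=\Gamma_j\mathbf 1\{j<T,\ \|\Delta_j\|_{op}\le p^{-2/5}\}$. On this event $\|N_{j+1}\|_{op}\le4$, so $|\hat\Gamma_ju|\le C|\Delta_jN_ju|$. By Lemma 7, the truncation of $\Delta_j$ has conditional probability at most $Cp^{-11}$, and
$$\|\hat\Gamma_j\|_{op}\le Cp^{-2/5},\qquad\|\mathbb E_j\hat\Gamma_j^2\|_{op}\le C/p,\qquad\|\mathbb E_j\hat\Gamma_j\|_{op}\le C/p.$$
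For the last bound, the quadratic term lies between $0$ and $4N_j\Delta_j^2N_j$, and Cauchy–Schwarz controls the effect of truncation on the linear term.

Put $\omega=\sqrt{k\log p/p}+p^{-1/3}$. Apply (F5) to the martingale with increments $\hat\Gamma_j-\mathbb E_j\hat\Gamma_j$. With (13), this gives
$$\max_{l\le T\wedge k}\|N_l-Q_l\|_{op}\le C\omega$$
outside probability $Cp^{-10}$. For small $c_0$, we have $C\omega\le\frac12$.

Next, $|m_j|^2-p\le\mathbb E_j(|X|^2-p)$, and the right side has $L^s$ norm at most $C_s\sqrt p$. Hence $\max_{j\le k}|m_j|\le2\sqrt p$ outside probability $Cp^{-10}$.

On the intersection of these events, (12) holds at time $T\wedge k$, which forces $T>k$. This proves part (c), and also
$$\mathbb P(T\le k)\le Cp^{-10}. \tag{14}$$

### Proof of Theorem 3

Normalize so that $\|W\|_8=1$. Put $f=\mathbb E[W\mid X]-\mathbb EW$ and $\Phi=(X,|X|^2/\sqrt p)$. Define
$$u_j=\mathbb E_jf,\qquad b_j=\operatorname{Cov}_j(f,\Phi),\qquad\nu_j=(\mathbb E_jf^8)^{1/8}.$$
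Then $\mathbb E\nu_j^2\le4$.

On $\{j<T\}$, the vector $\Phi-\mathbb E_j\Phi$ is the image of the vector $\Psi$ of the conditional law under the map
$$(x,y)\mapsto\big(x,\ \sqrt{q/p}\,y+2m_j\cdot x/\sqrt p\big).$$
By (12), this map changes lengths by at most a constant factor. Lemma 6, applied to $f-u_j$, therefore gives
$$\mathbb E_j(u_{j+1}-u_j)^2\le C|b_j|^2/p+C\nu_j^2/p^2,$$
$$\mathbb E_j|b_{j+1}-b_j|^2\le C\nu_j^2/p,\qquad|\mathbb E_j(b_{j+1}-b_j)|\le C\nu_j/p.$$

Splitting $b_{j\wedge T}-b_0$ into martingale and predictable parts yields $\|b_{j\wedge T}-b_0\|_2\le C(\sqrt{j/p}+j/p)$. Since $u_j$ is a martingale with $u_0=0$,
$$\mathbb Eu_{k\wedge T}^2\le C\sum_{j<k}\Big(\frac{|b_0|^2}p+\frac{j+1}{p^2}\Big)\le C\Big(\frac kp|b_0|^2+\frac{k^2}{p^2}\Big).$$
Finally, (14) gives $\|u_k-u_{k\wedge T}\|_2\le2\|f\|_8\,\mathbb P(T<k)^{3/8}\le C/p$. As $|b_0|^2=|\operatorname{Cov}(W,X)|^2+\operatorname{Cov}(W,|X|^2)^2/p$, this proves the theorem. ∎

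### Proof of Theorem 1(a)

Fix $j\le k$. Write $\theta=\theta_{j+1}$, $z_j=\theta\cdot m_j$ and $v_j=\theta^TA_j\theta$.

Given $\theta$, the subspace $S_j$ is uniform in $\theta^\perp$, and $X'=P_{\theta^\perp}X$ is isotropic and log-concave there. After decreasing $c_0$, we may apply Theorem 3 in $\theta^\perp$ to $W_1=\theta\cdot X$ and $W_2=W_1^2$. Their conditional means are $z_j$ and $z_j^2+v_j$, and their $L^8$ norms are bounded. We have $\operatorname{Cov}(W_1,X')=0$, and
$$\begin{aligned}
|\operatorname{Cov}(W_2,X')|&\le|\kappa_3(\theta,\theta,\cdot)|,\\
\operatorname{Cov}(W_1,|X'|^2)&=\theta\cdot\operatorname{tr}\kappa_3+O(1),\\
\operatorname{Cov}(W_2,|X'|^2)&=\theta^T\,\mathbb E[(|X|^2-p)XX^T]\,\theta+O(1).
\end{aligned}$$

By (F2) and (3), each of $\kappa_3$, $\operatorname{tr}\kappa_3=\mathbb E(|X|^2-p)X$ and $\mathbb E(|X|^2-p)XX^T$ has squared norm $O(p)$. The first line therefore has mean square over $\theta$ at most
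$$\frac{2|\kappa_3|^2+|\operatorname{tr}\kappa_3|^2}{p(p+2)}\le C/p,$$
and the other two lines have mean square $O(1)$. Theorem 3 now gives
$$\mathbb Ez_j^2+\mathbb E(z_j^2+v_j-1)^2\le Cj^2/p^2. \tag{15}$$

Since $\theta$ is uniform in $S_j^\perp$ given $\mathcal F_j$,
$$\mathbb E|m_j-P_{S_j}X|^2=\mathbb E|Q_jm_j|^2=(p-j)\,\mathbb Ez_j^2. \tag{16}$$
Taking $j=k$ proves part (a).

### Proof of Theorem 1(b)

Let $\ell_j=\log(d\mu_{S_j}/d\gamma_{S_j})(P_{S_j}X)$, with $\ell_0=0$. We must bound $\mathbb E\ell_k$. The chain rule gives
$$\mathbb E[\ell_{j+1}-\ell_j\mid\mathcal F_j,\theta_{j+1}]=D_j^*+\tfrac12(z_j^2+v_j-1-\log v_j). \tag{17}$$
Here $D_j^*\ge0$ is the relative entropy of the conditional law of $\theta_{j+1}\cdot X$ with respect to $N(z_j,v_j)$.

On $\{j<T\}$, Lemma 8 gives $\mathbb E_jD_j^*\le C/p^2$. Also $v_j\in[\frac12,2]$, so $v_j-1-\log v_j\le C(v_j-1)^2$. Treating the cases $|z_j|\le1$ and $|z_j|>1$ separately shows that
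$$|v_j-1|\le|z_j^2+v_j-1|+|z_j|.$$
By (15), therefore, $\mathbb E[\ell_{j+1}-\ell_j;\ j<T]\le C(j+1)^2/p^2$.

By (F4), $\ell_j\le Cp^2+|X|^2/2$. Since also $\mathbb Ee^{-\ell_j}\le1$, we have $\|\ell_j\|_2\le Cp^2$. By (14), the event $\{j\ge T\}$ contributes at most $Cp^{-3}$. Summing over $j<k$ proves the entropy bound, and Pinsker's inequality gives the total variation bound. ∎

## 5. Proof of Theorem 2

Here $\kappa_3=2\sum_ie_i^{\otimes3}$. Write $P=P_S$ and $Q=Q_S$. Expectations over $X$ are taken with $S$ fixed.

**(a)** Put $U_i=P\kappa_3(Qe_i,\cdot,\cdot)P$ and $g_i=X^TU_iX-\operatorname{tr}U_i$. The vector $g=(g_i)$ is a function of $PX$. Let
$$N=\sum_i|U_i|^2=4\sum_{i,l}Q_{il}P_{il}^2.$$
Then $\mathbb E[(m_S-PX)\cdot g]=\mathbb E[QX\cdot g]=N$, while $\mathbb E|g|^2\le CN$ by (F1). Thus $\mathbb E|m_S-PX|^2\ge cN$.

Now average over $S$. The off-diagonal terms of $N$ have mean zero by sign symmetry, and $P_{11}\sim\mathrm{Beta}(k/2,(p-k)/2)$. Therefore
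$$\mathbb EN=\frac{4k(k+2)(p-k)}{(p+2)(p+4)}.$$
This proves the first bound for all $1\le k\le p/2$. The identities (16) and (17) hold for every $j<p$, and give $\mathbb E\ell_k\ge\frac12\sum_{j<k}\mathbb Ez_j^2\ge ck^3/p^2$.

**(b)** Let $U=\kappa_3(P\cdot,P\cdot,P\cdot)$ and $F(y)=U(y,y,y)-3y\cdot\operatorname{tr}U$. The mean of $F$ is $|U|^2$ under $\mu_S$ and zero under $\gamma_S$. Its gradient is centred under both laws, so two applications of (F1) give $\operatorname{Var}F\le C|U|^2$ under both. By Chebyshev's inequality,
$$d_{TV}(\mu_S,\gamma_S)\ge1-C/|U|^2.$$

Now $|U|^2=4\sum_{i,l}P_{il}^3$, and $\sum_iP_{ii}^3\ge k^3/p^2$ by convexity. The terms with $i<l$ are centred and uncorrelated, by sign symmetry. Rotational invariance in $e_1^\perp$ gives $\mathbb EP_{12}^6\le Cp^{-3}$. The off-diagonal sum thus has variance $O(1/p)$, so $|U|^2\to\infty$ in probability.

**(c)** By concentration on the sphere, $\max_{i,l}|P_{il}-(k/p)\delta_{il}|\le p^{-2/5}$ with probability tending to one. Fix such an $S$, and fix $0<\lambda\le1$ with $\lambda^2\le\epsilon/5$.

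Put $t^i=-\lambda(p/k)Pe_i$. Its $i$th coordinate is $-\lambda+o(1)$, and its other coordinates are $O(p^{-1/3})$. Moreover, $|t^i|^2\le\frac14\log p$ for large $p$, and $t^i\cdot t^l=o(1)$ for $i\ne l$.

The weights $g_i=\exp(t^i\cdot X-\Lambda(t^i))$ have mean one and are functions of $PX$. Direct calculation gives
$$\mathbb Eg_ig_l=\prod_m\Big(1+\frac{t^i_mt^l_m}{1-t^i_m-t^l_m}\Big).$$
Using $1+x\le e^x$, this is at most $1+o(1)$ for $i\ne l$, and at most $\sqrt p$ for $i=l$. Hence $\bar g=p^{-1}\sum_ig_i$ satisfies $\|\bar g\|_2\le1+o(1)$.

Under the tilt by $t=t^i$, the coordinates of $X$ are independent, with means $t_m+t_m^2/(1-t_m)$ and variances $(1-t_m)^{-2}$. Since $Qt=0$,
$$\mathbb E[g_i(\Sigma_S)_{ii}]\le\mathbb E[g_i(QX)_i^2]=\frac{1+\lambda^4}{(1+\lambda)^2}+o(1).$$
Put $Z=\min(1,\|\Sigma_S-Q\|_{op})$. Then $Z\ge Q_{ii}-(\Sigma_S)_{ii}$ for each $i$, so
$$\mathbb E[\bar gZ]\ge1-\frac{1+\lambda^4}{(1+\lambda)^2}-o(1).$$
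The constant on the right is positive. By Cauchy–Schwarz, $\mathbb EZ^2$ stays bounded away from zero. ∎

## 6. Proof of Theorem 4

In this section, constants may depend on $r$, $h$, $f_0$ and the bound on $\|W\|_8$.

### The test

Let $V=(1,X,W)$, so that $\mathbb EVV^T=I$ and $\|u\cdot V\|_8\le C|u|$. Put $M=n^{-1}\sum_iV_iV_i^T$.

Regress $\mathbf 1\{Y=y\}$ on $V$ by least squares. Let $\hat\gamma_y$ be the coefficient of $W$, and let $\hat\varepsilon_{yi}$ be the residuals. Let $\hat f_y$ be the slice frequency, and let $\hat R$ be the $WW$ block of $M^{-1}$. Let $\hat W_i$ be $\hat R^{-1/2}$ times the $W$ block of $M^{-1}V_i$.

In this notation, Cook's statistic [7, (11)] is
$$T_n=n\sum_y\hat\gamma_y^T\hat R^{-1}\hat\gamma_y/\hat f_y.$$
It is compared with the law of $|N(0,\hat\Omega)|^2$, where $\hat\Omega$ is the sample second-moment matrix of the vectors $(\hat\varepsilon_{yi}\hat W_i/\hat f_y^{1/2})_{y\le h}$ [7, (14)].

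Denote the population versions by $f_y$, $\varepsilon_y$, $\Omega$ and $\gamma_y=\mathbb E[W\mathbf 1\{Y=y\}]$. Note that $\mathbb EV\varepsilon_y=0$ and $\|\varepsilon_y\|_8\le C$.

**Lemma 9.** If $p=o(n)$, then for any sequence of responses,
$$\sqrt n(\hat\gamma_y-\gamma_y)=n^{-1/2}\sum_i\varepsilon_{yi}W_i+o_P(1),\qquad\hat R=I+o_P(1),\qquad\hat\Omega=\Omega+o_P(1).$$

*Proof.* We use a leave-one-out argument of Efron–Stein type [12]. Fix $y$ and drop it from the notation. Fix a coordinate vector $e$ in the $W$ block.

Let $M_i$ and $M_{il}$ be $M$ with the indicated terms deleted. Put $G_i=M_i^{-1}\mathbf 1\{M_i\succeq I/2\}$ and $c_i=(1+\operatorname{tr}G_i/n)^{-1}$. Define $G_{il}$ and $c_{il}$ in the same way. By (F6), all the matrices $M_{il}$ are $\succeq I/2$ outside probability $O(e^{-cn})$.

Bounding fourth moments coordinate by coordinate gives
$$\|(M_i-I)e\|_4+\Big\|n^{-1}\sum_{l\ne i}V_l\varepsilon_l\Big\|_4\le C\sqrt{p/n}. \tag{18}$$
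Hence $\|(G_i-I)e\|_4\le C\sqrt{p/n}$. The same argument applied to $M$ gives $\hat R=I+o_P(1)$.

Put $L_i=V_i^TG_iV_i/n$. Outside the exceptional event, the Sherman–Morrison formula shows that the coordinate of $\sqrt n(\hat\gamma-\gamma)$ corresponding to $e$ is
$$n^{-1/2}\sum_i\frac{\varepsilon_iV_i^TG_ie}{1+L_i}.$$
For a fixed matrix $G$, we have $\operatorname{Var}(V^TGV)\le C|G|^2$, by (F1) for the $XX$ block and Hölder's inequality for the rest. So $\|L_i-\operatorname{tr}G_i/n\|_2\le C\sqrt p/n$. Replacing $(1+L_i)^{-1}$ by $c_i$ therefore costs $O(\sqrt{p/n})$ in $L^1$.

It remains to show that $n^{-1/2}\sum_iU_i\to0$, where $U_i=\varepsilon_iV_i^T(c_iG_i-I)e$. Each $U_i$ is centred given the other observations, and $\mathbb EU_i^2\le Cp/n$.

Let $U_1'$ and $U_2'$ be $U_1$ and $U_2$ with $c_{12}G_{12}$ in place of $c_1G_1$ and $c_2G_2$. Conditional centring gives
$$\mathbb EU_1U_2=\mathbb E(U_1-U_1')(U_2-U_2').$$
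When $M_{12}\succeq I/2$, the Sherman–Morrison formula gives
$$|(c_1G_1-c_{12}G_{12})e|\le C(1+|V_2|\,|V_2^TG_{12}e|)/n.$$
Thus $|\mathbb EU_1U_2|\le Cp/n^2$, and $\mathbb E(n^{-1/2}\sum_iU_i)^2\le Cp/n\to0$. This proves the expansion.

Finally, outside the exceptional event,
$$e^TM^{-1}V_i=\frac{V_i^TG_ie}{1+L_i},\qquad\hat\varepsilon_i=\frac{\varepsilon_i-V_i^TG_i\,n^{-1}\sum_{l\ne i}V_l\varepsilon_l}{1+L_i}.$$
By (18), independence and $\mathbb EL_i\to0$, the right sides differ from $e\cdot V_i$ and $\varepsilon_i$ by $o(1)$ in $L^4$. Hölder's inequality and the law of large numbers give $\hat\Omega=\Omega+o_P(1)$. ∎

### Validity

Condition (1) and $p=o(n)$ imply $d=o(\sqrt p)$, so Theorem 3 applies for large $n$.

For fixed $S$, let $g(S)=\mathbb E|\mathbb E[W\mid P_SX]|^2$. Since $\operatorname{Cov}(W,X)=0$, Theorem 3 and (1) give $\epsilon_n:=n\,\mathbb Eg(S)\to0$. Define
$$\mathcal S_n=\{S:ng(S)\le\sqrt{\epsilon_n}\}.$$
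Its measure tends to one by Markov's inequality.

Take any sequence of null responses with $S\in\mathcal S_n$. Conditional independence gives
$$|\gamma_y|^2=\big|\mathbb E\big[\mathbf 1\{Y=y\}\,\mathbb E[W\mid P_SX]\big]\big|^2\le g(S)=o(1/n).$$

We check that $\Omega$ stays away from zero. Write $\varepsilon_y=\mathbf 1\{Y=y\}-f_y-b\cdot X+o_P(1)$, and pass to a subsequence on which $|b|$ converges. If the limit is zero, then $|\varepsilon_y|\ge f_0-o_P(1)$. Otherwise $b\cdot X$ has bounded density by (F4), while the indicator takes only two values. In either case,
$$\lim_{t\downarrow0}\limsup_n\mathbb P(|\varepsilon_y|\le t)=0.$$
Also $\mathbb P(|W|\ge\frac12)\ge c$ by the Paley–Zygmund inequality. Hence $\liminf\operatorname{tr}\Omega>0$.

Every subsequence therefore has a further subsequence on which $\Omega\to\Omega_\infty\ne0$. Along it, Lemma 9 and Lyapunov's theorem give $T_n\Rightarrow|N(0,\Omega_\infty)|^2$. The critical value converges in probability to the corresponding quantile of this continuous law. So the rejection probability converges to the nominal level. The sequence of responses was arbitrary, so the convergence is uniform.

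### Necessity of both terms

By Lemma 9, the test rejects with probability tending to one whenever $n|\gamma_1|^2\to\infty$. Both examples below have $r=1$ and binary $Y$, with slice probabilities at least $\frac14$.

*The term $d^2$.* Let $\eta_1,\eta_2$ be independent centred standard exponentials. Put $X_1=(\eta_1-\eta_2)/\sqrt2$ and $W=(\eta_1+\eta_2)/\sqrt2$, and let $X_2,\dots,X_p$ be independent standard normals. The predictors are jointly log-concave, and $\varkappa=\sqrt2$.

Let $v=P_Se_1/|P_Se_1|$, and define the response by $\mathbb P(Y=1\mid X,W)=(2+\cos(v\cdot X))/4$. A characteristic-function calculation gives
$$\gamma_1=-\frac{v_1^2\,e^{-(1-v_1^2)/2}}{4\sqrt2\,(1+v_1^2/2)^2}.$$
Here $v_1^2=(P_S)_{11}$, and $(p/d)(P_S)_{11}$ is bounded away from zero in probability. So $n\gamma_1^2\to\infty$ in probability when $nd^2/p^2\to\infty$.

*The term $d\varkappa^2$.* Let $(X,\zeta)$ be standard normal in $\mathbb R^{p+1}$, and put
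$$W=\frac{\varkappa(|X|^2-p)}{2p}+\sqrt{1-\frac{\varkappa^2}{2p}}\,\zeta,\qquad Y=\mathbf 1\{|P_SX|^2>d\}.$$
For every $S$,
$$\gamma_1=\frac{\varkappa}{2p}\,\mathbb E(\chi_d^2-d)_+\ge c\varkappa\sqrt d/p.$$
So $n\gamma_1^2\to\infty$ when $nd\varkappa^2/p^2\to\infty$. ∎

## References

1. M. Arnese and D. Lacker. Approximate independence of typical marginals of high-dimensional probability measures. arXiv:2611.07460 (2026).
2. P. Bizeul, B. Klartag and J. Lehec. Presenting a proof of the Kannan–Lovász–Simonovits conjecture. arXiv:2610.05474 (2026).
3. S. Bobkov, G. Chistyakov and F. Götze. Normal approximation for weighted sums under a second-order correlation condition. *Ann. Probab.* 48 (2020).
4. J. Bourgain. On the distribution of polynomials on high dimensional convex sets. *Lecture Notes in Math.* 1469 (1991).
5. A. Carbery and J. Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. *Math. Res. Lett.* 8 (2001).
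6. Y. Chen and R. Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. *FOCS* (2022).
7. R. D. Cook. Testing predictor contributions in sufficient dimension reduction. *Ann. Statist.* 32 (2004).
8. *A dimension-free bound on the Poincaré constant of isotropic log-concave measures.* arXiv:2610.07728 (2026).
9. P. Diaconis and D. Freedman. Asymptotics of graphical projection pursuit. *Ann. Statist.* 12 (1984).
10. R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. *Geom. Funct. Anal.* 23 (2013).
11. R. Eldan and B. Klartag. Pointwise estimates for marginals of convex bodies. *J. Funct. Anal.* 254 (2008).
12. B. Efron and C. Stein. The jackknife estimate of variance. *Ann. Statist.* 9 (1981).
13. P. Hall and K.-C. Li. On almost linearity of low dimensional projections from high dimensional data. *Ann. Statist.* 21 (1993).
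14. B. Klartag. Power-law estimates for the central limit theorem for convex sets. *J. Funct. Anal.* 245 (2007).
15. B. Klartag. Revisiting the Bobkov–Chistyakov–Götze theorem on approximately Gaussian marginals. arXiv:2610.16740 (2026).
16. H. Leeb. On the conditional distributions of low-dimensional projections from high-dimensional data. *Ann. Statist.* 41 (2013).
17. K.-C. Li. Sliced inverse regression for dimension reduction. *J. Amer. Statist. Assoc.* 86 (1991).
18. L. Lovász and S. Vempala. The geometry of logconcave functions and sampling algorithms. *Random Structures Algorithms* 30 (2007).
19. E. Meckes. Projections of probability distributions: a measure-theoretic Dvoretzky theorem. *Lecture Notes in Math.* 2050 (2012).
20. R. I. Oliveira. The lower tail of random quadratic forms with applications to ordinary least squares. *Probab. Theory Related Fields* 166 (2016).
21. G. Reeves. Conditional central limit theorems for Gaussian projections. *IEEE ISIT* (2017).
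22. R. Shah and J. Peters. The hardness of conditional independence testing and the generalised covariance measure. *Ann. Statist.* 48 (2020).
23. L. Steinberger and H. Leeb. On conditional moments of high-dimensional random vectors given lower-dimensional projections. *Bernoulli* 24 (2018).
24. J. Tropp. Freedman's inequality for matrix martingales, *Electron. Commun. Probab.* 16 (2011); and User-friendly tail bounds for sums of random matrices, *Found. Comput. Math.* 12 (2012).
25. *The optimal rate in the averaged random-marginal central limit theorem for log-concave measures.* arXiv:2608.01081 (2026).
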